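\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,microtype,tikz-cd}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}

\title{Dimension and Multiplicity of Frobenius Modules via Rees Modules}
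\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be the ring of Frobenius operators over $\F_p[x_1,\ldots,x_n]$, with its Bernstein filtration. Lewis proved that an $\FF$-module has a filtration with finitely presented associated graded module exactly when it is finitely generated and its structure morphism $\theta$ has a kernel of finite length. She also proved that the dimension and multiplicity read off from such a filtration depend only on the module. We give a short proof of these results from the snake lemma and Hilbert's basis theorem. It needs no Gr\"obner bases and never compares two filtrations on the same $\FF$-module. It also computes the multiplicity, which for an $F$-holonomic module is $\dim_{\F_p}\Coker(\theta)-\dim_{\F_p}\Ker(\theta)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $k=\F_p$, and let $R=k[x_1,\ldots,x_n]$ with $n\geq 1$. The \emph{ring of Frobenius operators} is the skew polynomial ring
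\[
\FF=\bigoplus_{e\geq 0}RF^e,\qquad Fr=r^pF\quad(r\in R).
\]

\begin{dfn}
The $i$th term $\B_i$ of the \emph{Bernstein filtration} of $\FF$ is the $k$-span of the words of length at most $i$ in the letters $x_1,\ldots,x_n,F$. We put $\A=\gr_\B(\FF)$, and write $x_j$ and $f$ for the classes of $x_j$ and $F$ in degree one.
\end{dfn}

The ring $\A$ has exponential growth and is not Noetherian. Its Hilbert series is $1/\bigl((1-t)^ng_{p,n}(t)\bigr)$, where
\[
g_{p,n}(t)=1-t(1+t+\cdots+t^{p-1})^n.
\]
This is due to Dills and Enescu (see \cite{Dil} and \cite[Section 1]{Lew}). Lewis \cite{Lew} developed from it a dimension theory for $\FF$-modules, modeled on Bernstein's theory for the Weyl algebra. Our purpose is to give a short and self-contained proof of her results. The first of them concerns graded modules \cite[Theorem 4.20]{Lew}.

\begin{theorem*}\textbf{\ref{hilbert}.}
Every finitely presented graded $\A$-module $N$ has a Hilbert series of the form
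\[
\HS_N(t)=\frac{a(t)}{(1-t)^d\,g_{p,n}(t)},
\]
where $a$ is a Laurent polynomial, $0\leq d\leq n$, and $a(1)>0$ if $d>0$.
\end{theorem*}

Since $g_{p,n}(1)=1-p^n\neq0$, the series determines $d$ and $a(1)$. They are the \emph{Bernstein dimension} $\delta(N)$ and the \emph{multiplicity} $e(N)$.\footnote{This is the normalization in the introduction of \cite{Lew}. In \cite[Definition 4.23]{Lew} the multiplicity is divided by $d!$, which affects neither its invariance nor its value when $d=0$.}

\begin{dfn}
A \emph{filtration} on an $\FF$-module $M$ is an exhaustive chain $\Omega_0\subseteq\Omega_1\subseteq\cdots$ of finite-dimensional subspaces with $\B_i\Omega_j\subseteq\Omega_{i+j}$. We set $\Omega_i=0$ for $i<0$. The filtration is \emph{good} if the $\A$-module $\gr_\Omega(M)$ is finitely generated, and \emph{great} if it is finitely presented.
\end{dfn}

Write $\mF_R(M)$ for the base change of $M$ along the Frobenius endomorphism of $R$, so that $rs^p\otimes m=r\otimes sm$. The \emph{structure morphism} of $M$ is the $R$-linear map
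\[
\theta_M\colon\mF_R(M)\to M,\qquad r\otimes m\mapsto rFm.
\]
The main theorem is the following. In it, $\deg$ is the usual degree of a finitely generated $R$-module, which is recalled at the end of this section.

\begin{theorem*}\textbf{\ref{main}.}
An $\FF$-module $M$ has a great filtration if and only if $M$ is finitely generated and $\Ker(\theta_M)$ has finite length over $R$. In that case $\Coker(\theta_M)$ is a finitely generated $R$-module, say of dimension $d$, and every good filtration $\Omega$ on $M$ is great and satisfies
\[
\delta(\gr_\Omega(M))=d,\qquad
e(\gr_\Omega(M))=\begin{cases}
\deg\Coker(\theta_M)&\text{if }d>0,\\
\dim_k\Coker(\theta_M)-\dim_k\Ker(\theta_M)&\text{if }d=0.
\end{cases}
\]
In particular, the Bernstein dimension and multiplicity are the same for all great filtrations on $M$.
\end{theorem*}

This contains \cite[Theorems 5.13 and 6.7]{Lew}. The formula for the multiplicity and the greatness of every good filtration are not stated there.

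The proof in \cite{Lew} has three substantial steps. A Buchberger algorithm for $\A$, with a termination argument, gives the Hilbert series. An induction through a family of interpolating filtrations gives the invariance of the multiplicity. Degree estimates produce a great filtration. We replace all three by one observation, used twice. The graded structure morphism has a source that is killed by $x_1^p,\ldots,x_n^p$, so a subquotient of this source is finite-dimensional as soon as it is finitely generated. We obtain finite generation by embedding the subquotient in a Noetherian module, first over $R$ (Theorem \ref{criterion}) and then over the Rees ring of $R$ (Theorem \ref{key}). The invariance of the multiplicity follows from the formula, which is a count of dimensions.

Following Lewis, we call $M$ \emph{$F$-holonomic} if it has a great filtration of Bernstein dimension $0$. We recover her characterizations of these modules in Corollary \ref{list}, and also the following result \cite[Theorem 6.11]{Lew}.

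\begin{theorem*}\textbf{\ref{abelian}.}
The class of $F$-holonomic modules is closed under kernels, images, cokernels and extensions, and multiplicity is additive on its short exact sequences.
\end{theorem*}

Lewis's theorem on the finite generation of initial submodules \cite[Theorem 4.10]{Lew} plays no part in our proofs of these three theorems. It too has a short direct proof, which we include as Theorem \ref{initial}.

\begin{remark}
Several ingredients come from earlier work. The graded structure morphism, Theorem \ref{criterion} and Lemma \ref{pullback} are in \cite[Theorems 4.18, 4.19 and Proposition 6.3]{Lew}. Our proof of Theorem \ref{criterion} follows hers, except for the implication that she derives from Gr\"obner bases. For that implication we use the argument in Piontkovski's coherence criterion \cite[Proposition 3.2]{Pio}, which is related to a result of Polishchuk \cite{Pol}. A similar idea underlies Emerton's proof that $\FF$ is left coherent \cite{Eme}. Rees modules are a standard tool for filtered rings. Our main contribution is to apply them to $\theta_M$ in Theorem \ref{key}, which sharpens \cite[Lemma 6.5]{Lew}. No result from these papers is assumed in the proof of the main theorem.
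\end{remark}

\begin{conventions}
Modules are left modules. Graded modules are $\Z$-graded and vanish in all sufficiently negative degrees, and $[N(j)]_i=[N]_{i+j}$. We put $\m=(x_1,\ldots,x_n)$ and $\m^{[p]}=(x_1^p,\ldots,x_n^p)$. The letter $v$ always ranges over $\{0,\ldots,p-1\}^n$, and $|v|$ is the sum of its entries. An unadorned $\dim$ is Krull dimension, with $\dim 0=0$. The residue fields of $R$ at maximal ideals are finite, so an $R$-module has finite length if and only if it is finite-dimensional over $k$.

Filtrations and good filtrations on $R$-modules are defined as above, with $\B_i$ replaced by the space $R_{\leq i}$ of polynomials of degree at most $i$. We use the following textbook facts.
\begin{enumerate}[(F1)]
\item A module over $\FF$ or $R$ has a good filtration if and only if it is finitely generated. (Generators $m_j$ give the good filtration $\sum_j\B_im_j$, respectively $\sum_jR_{\leq i}m_j$. Conversely, lifts of homogeneous generators of the graded module generate, by induction on the degree.)
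\item The kernel of a surjection from a finitely generated module onto a finitely presented module is finitely generated. This follows from Schanuel's lemma.
\item A finitely generated graded $R$-module $L$ has Hilbert series $c(t)/(1-t)^{\dim L}$, where $c$ is a Laurent polynomial and $c(1)>0$ if $L\neq0$ \cite[Section 4.1]{BH}.
\item If $\Gamma$ is a good filtration on an $R$-module $L$, then $\dim\gr_\Gamma(L)=\dim L$, and the number $c(1)$ attached to $\gr_\Gamma(L)$ by (F3) is independent of $\Gamma$ \cite[Chapter 8]{MR}. This number is $\deg L$. It equals $\dim_kL$ when $\dim L=0$.
\end{enumerate}
\end{conventions}

\section{Frobenius monomials}

Call a word \emph{reduced} if it has the form $x^{v_1}F\cdots x^{v_e}Fx^w$, with $e\geq0$, each $v_j\in\{0,\ldots,p-1\}^n$, and $w\in\N^n$. The corresponding products $x^{v_1}f\cdots x^{v_e}fx^w$ are the \emph{monomials} of $\A$.

\begin{lem}\label{basis}
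The monomials form a $k$-basis of $\A$. In particular,
\[
\A=R\oplus\bigoplus_v x^vf\A,
\]
and left multiplication by each $x^vf$ is injective on $\A$. Moreover, $\m^{[p]}f=0$.
\end{lem}

\begin{proof}
The reduced word above equals $x^aF^e$, where $a=v_1+pv_2+\cdots+p^{e-1}v_e+p^ew$. Base $p$ expansions are unique, so the reduced words are linearly independent in $\FF$. Any word can be made reduced by commuting variables and replacing $x_j^pF$ with the shorter word $Fx_j$. Hence the reduced words of length at most $i$ form a basis of $\B_i$, which gives the basis of $\A$. Finally, $x_j^pF=Fx_j$ lies in $\B_p$, so its class $x_j^pf$ in degree $p+1$ is zero.
\end{proof}

\section{Finitely presented graded $\A$-modules}

\begin{dfn}
For a graded $\A$-module $N$, let $\mF_\A(N)=(R/\m^{[p]})\otimes_kN(-1)$, with $R$ acting on the first factor. Since $\m^{[p]}f=0$, there is a homogeneous $R$-linear map
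\[
\Theta_N\colon\mF_\A(N)\to N,\qquad \bar r\otimes u\mapsto rfu.
\]
Its kernel and cokernel are denoted by $K_N$ and $C_N$.
\end{dfn}

The functor $\mF_\A$ is exact and $\Theta$ is natural. By Lemma \ref{basis}, a graded free module $P=\bigoplus_j\A\varepsilon_j$ has $K_P=0$ and $C_P\cong\bigoplus_jR\varepsilon_j$. Because $R/\m^{[p]}$ is finite-dimensional, we have the observation announced in the introduction:
\begin{equation}\label{obs}
\text{\emph{a subquotient of $\mF_\A(N)$ that is finitely generated over $R$ has finite length.}}
\end{equation}

\begin{theorem}\label{criterion}
Let $N$ be a graded $\A$-module.
\begin{enumerate}[(i)]
\item $N$ is finitely generated if and only if $C_N$ is finitely generated over $R$.
\item If $N$ is finitely generated, then it is finitely presented if and only if $K_N$ has finite length.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $N$ is a quotient of a graded free module $P$ of finite rank, then $C_N$ is a quotient of $C_P$. Conversely, let $N'\subseteq N$ be generated by homogeneous lifts of finitely many generators of $C_N$, and put $Q=N/N'$. Then $C_Q=0$, that is, $Q=\sum_vx^vfQ$. So $Q$ cannot have a lowest nonzero degree, and $Q=0$.

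(ii) Write $N=P/H$ with $P$ graded free of finite rank. Since $K_P=0$, the snake lemma gives an exact sequence
\[
0\to K_N\to C_H\to C_P.
\]
The $R$-module $C_P$ is Noetherian, so $C_H$ is finitely generated if and only if $K_N$ is. By (i) and (F2), the first condition says that $N$ is finitely presented. By \eqref{obs}, the second says that $K_N$ has finite length.
\end{proof}

For $N$ with finite-dimensional components, the definition of $\mF_\A(N)$ gives
\begin{equation}\label{euler}
\HS_N(t)-\HS_{\mF_\A(N)}(t)=g_{p,n}(t)\HS_N(t).
\end{equation}

\begin{theorem}\label{hilbert}
Let $N$ be a finitely presented graded $\A$-module, and let $d=\dim C_N$. Then $0\leq d\leq n$ and
\[
\HS_N(t)=\frac{a(t)}{(1-t)^d\,g_{p,n}(t)}
\]
for a Laurent polynomial $a$, with $a(1)>0$ if $d>0$.
\end{theorem}

\begin{proof}
The left side of \eqref{euler} equals $\HS_{C_N}-\HS_{K_N}$. By Theorem \ref{criterion}, $\HS_{K_N}$ is a Laurent polynomial and $C_N$ is finitely generated. Write $\HS_{C_N}=c(t)/(1-t)^d$ as in (F3), and take $a=c-(1-t)^d\HS_{K_N}$.
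\end{proof}

The rest of this section is used only for condition (iv) of Corollary \ref{list}. Let $P=\bigoplus_j\A\varepsilon_j$ be graded free of finite rank. Its monomials are the elements $m\varepsilon_j$ with $m$ a monomial of $\A$. Fix any total order on them such that $u<u'$ implies $mu<mu'$ whenever $m$ is a monomial and both products are nonzero. The order of \cite{Lew} is an example.

Write $\inn(h)$ for the largest monomial occurring in $h\neq0$. For a graded submodule $H\subseteq P$, let $\inn(H)$ be the span of the monomials $\inn(h)$, for $h\in H$ nonzero and homogeneous. This is a submodule of the form $\bigoplus_jI_j\varepsilon_j$, where the $I_j$ are left ideals spanned by monomials. Gaussian elimination in each degree shows that $\HS_{\inn(H)}=\HS_H$.

\begin{theorem}\label{initial}
A graded submodule $H\subseteq P$ is finitely generated if and only if $\inn(H)$ is.
\end{theorem}

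\begin{proof}
Suppose that $H$ has homogeneous generators $h_1,\ldots,h_s$, so that $H=\sum_lRh_l+\sum_vx^vfH$. Put $P^0=\bigoplus_jR\varepsilon_j$. The ideal $\m^{[p]}$ contains every form of large degree, and $\m^{[p]}P\subseteq P^0$ by Lemma \ref{basis}. So every nonzero homogeneous $h\in H$ of large degree can be written as
\[
h=h^0+\sum_vx^vfh_v,\qquad h^0\in P^0,\quad h_v\in H\text{ homogeneous}.
\]
No monomial occurs in two of these summands. Hence $\inn(h)$ either lies in $P^0$ or equals $x^vf\inn(h_v)$ for some $v$. It follows that the Noetherian $R$-module $\inn(H)\cap P^0$ maps onto $C_{\inn(H)}$ in all large degrees. Thus $C_{\inn(H)}$ is finitely generated, and so is $\inn(H)$ by Theorem \ref{criterion}(i).

Conversely, choose finitely many homogeneous elements of $H$ whose initial monomials generate $\inn(H)$. They generate a submodule $H'\subseteq H$ with $\inn(H')=\inn(H)$. Then $\HS_{H'}=\HS_H$, so $H'=H$.
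\end{proof}

\section{Comparing a filtration with its pullback}

In this section we fix an $\FF$-module $M$ with a filtration $\Omega$, and abbreviate
\[
N=\gr_\Omega(M),\qquad\theta=\theta_M,\qquad K=\Ker(\theta),\qquad C=\Coker(\theta).
\]
The monomials $x^v$ form a basis of $R$ over its subring of $p$th powers, so $\mF_R(M)=\bigoplus_vx^v\otimes M$. In particular, $\mF_R$ is exact. Put
\[
\Omega^*_i=\bigoplus_vx^v\otimes\Omega_{i-|v|-1}.
\]

\begin{lem}\label{pullback}
The chain $\Omega^*$ is a filtration on the $R$-module $\mF_R(M)$, and $\theta(\Omega^*_i)\subseteq\Omega_i$. There is an isomorphism of graded $R$-modules $\gr_{\Omega^*}(\mF_R(M))\cong\mF_\A(N)$ under which $\gr(\theta)$ becomes $\Theta_N$.
\end{lem}

\begin{proof}
Let $m\in\Omega_{i-|v|-1}$. Sending the class of $x^v\otimes m$ to $\overline{x^v}\otimes[m]$ defines an isomorphism of graded vector spaces. If $v_j<p-1$, then $x_j$ raises $v_j$ by one on both sides, and $x_j(x^v\otimes m)\in\Omega^*_{i+1}$. If $v_j=p-1$, then
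\[
x_j(x^v\otimes m)=(x^v/x_j^{p-1})\otimes x_jm\in\Omega^*_{i+2-p}\subseteq\Omega^*_i.
\]
This has class zero in degree $i+1$, just as $x_j\overline{x^v}=0$ in $R/\m^{[p]}$. So $\Omega^*$ is a filtration and the isomorphism is $R$-linear. Finally, $\theta(x^v\otimes m)=x^vFm$ lies in $\Omega_i$, and its class is $x^vf[m]$.
\end{proof}

The \emph{Rees ring} of $R$ is the graded polynomial ring
\[
S=\bigoplus_iR_{\leq i}z^i=k[z,x_1z,\ldots,x_nz],\qquad S/zS=R.
\]
An $R$-module $L$ with a filtration $\Gamma$ has a \emph{Rees module} $\widetilde L=\bigoplus_i\Gamma_iz^i$. This is a graded $S$-module on which $z$ is injective, and $\widetilde L/z\widetilde L=\gr_\Gamma(L)$. We give $K$ the filtration $K\cap\Omega^*_i$, and we give $C$ the filtration by the images $\overline\Omega_i$ of the spaces $\Omega_i$.

\begin{theorem}\label{key}
Suppose that $\Omega$ is good.
\begin{enumerate}[(i)]
\item $K_N$ has finite length if and only if $K$ has finite length.
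\item The filtration $\overline\Omega$ on $C$ is good.
\item $\theta(\Omega^*_i)=\Omega_i\cap\Img(\theta)$ for all $i\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $M^*=\mF_R(M)$. Lemma \ref{pullback} gives a commutative diagram of graded $S$-modules with exact rows:
\begin{center}
\begin{tikzcd}
0\ar[r]&\widetilde{M^*}(-1)\ar[r,"z"]\ar[d,"\widetilde\theta"]&\widetilde{M^*}\ar[r]\ar[d,"\widetilde\theta"]&\mF_\A(N)\ar[r]\ar[d,"\Theta_N"]&0\\
0\ar[r]&\widetilde M(-1)\ar[r,"z"]&\widetilde M\ar[r]&N\ar[r]&0.
\end{tikzcd}
\end{center}
The kernel of $\widetilde\theta$ is $\widetilde K$. Let $D$ be its cokernel, so that $[D]_i=\Omega_i/\theta(\Omega^*_i)$, and let $T=\{u\in D:zu=0\}$. The snake lemma yields an isomorphism $D/zD\cong C_N$ and an exact sequence
\begin{equation}\label{snake}
0\to\gr(K)\to K_N\to T(-1)\to0.
\end{equation}

Since $\Omega$ is good, $C_N$ is finitely generated by Theorem \ref{criterion}(i). By the graded Nakayama lemma, $D$ is finitely generated over $S$. As $S$ is Noetherian, $T$ is finitely generated over $S$, and hence over $S/zS=R$. But \eqref{snake} shows that $T(-1)$ is a subquotient of $\mF_\A(N)$. So $T$ is finite-dimensional by \eqref{obs}. The three claims follow from this.

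(i) By \eqref{snake}, $\dim_kK_N=\dim_kK+\dim_kT$.

(ii) The Rees module $\widetilde C$ is a quotient of $D$, so $\gr(C)=\widetilde C/z\widetilde C$ is finitely generated.

(iii) Let $i$ be so large that $T$ vanishes in all degrees $\geq i$, and let $m\in\Omega_i\cap\Img(\theta)$. Then $m\in\theta(\Omega^*_j)$ for some $j\geq i$, which means that $z^{j-i}$ kills the class of $m$ in $[D]_i$. Since $z$ is injective on $D$ in degrees $\geq i$, this class is zero. So $m\in\theta(\Omega^*_i)$. The other inclusion is part of Lemma \ref{pullback}.
\end{proof}

\section{The dimension and multiplicity of an $\FF$-module}

\begin{theorem}\label{main}
Let $M$ be an $\FF$-module, and put $K=\Ker(\theta_M)$ and $C=\Coker(\theta_M)$.
\begin{enumerate}[(i)]
\item $M$ has a great filtration if and only if $M$ is finitely generated and $K$ has finite length. In that case every good filtration on $M$ is great.
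\item Let $\Omega$ be a great filtration on $M$. Then $C$ is finitely generated over $R$. With $d=\dim C$, there is a polynomial $a\in\Z[t]$ such that
\[
\HS_{\gr_\Omega(M)}(t)=\frac{a(t)}{(1-t)^d\,g_{p,n}(t)},\qquad
a(1)=\begin{cases}
\deg C>0&\text{if }d>0,\\
\dim_kC-\dim_kK&\text{if }d=0.
\end{cases}
\]
In particular, $\delta(\gr_\Omega(M))=d$ and $e(\gr_\Omega(M))=a(1)$ do not depend on $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By (F1), $M$ has a good filtration if and only if it is finitely generated. By Theorems \ref{criterion}(ii) and \ref{key}(i), any given good filtration is great if and only if $K$ has finite length.

(ii) Put $N=\gr_\Omega(M)$. By Theorem \ref{key}(ii), (F1) and (F4), the module $C$ is finitely generated and $\HS_{\gr(C)}=c(t)/(1-t)^d$ with $c(1)=\deg C$. For $i\gg0$, the finite-dimensional space $K$ lies in $\Omega^*_i$, and Theorem \ref{key}(iii) gives an exact sequence
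\[
0\to K\to\Omega^*_i\xrightarrow{\ \theta_M\ }\Omega_i\to\overline\Omega_i\to0.
\]
So the coefficients of the power series
\[
\sum_{i\geq0}\bigl(\dim_k\overline\Omega_i-\dim_k\Omega_i+\dim_k\Omega^*_i\bigr)t^i
\]
are eventually equal to $\dim_kK$. Its product with $1-t$ is therefore a polynomial $b$ with $b(1)=\dim_kK$. By Lemma \ref{pullback} and \eqref{euler}, this product is
\[
b=\HS_{\gr(C)}-\HS_N+\HS_{\mF_\A(N)}=\frac{c}{(1-t)^d}-g_{p,n}\HS_N.
\]
Now take $a=c-(1-t)^db$.
\end{proof}

We may therefore write $\delta(M)$ and $e(M)$ for these two invariants. The next statement is \cite[Corollary 6.8]{Lew}. In the language used there, a presentation $P/H$ as in (iv) is given by a finite Gr\"obner basis of $M$, and $H$ is the module of syzygies of its symbols.

\begin{cor}\label{list}
Let $M$ be a finitely generated $\FF$-module. The following are equivalent, where $N$ stands for $\gr_\Omega(M)$.
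\begin{enumerate}[(i)]
\item $\Ker(\theta_M)$ and $\Coker(\theta_M)$ have finite length.
\item Some filtration $\Omega$ is great with $\delta(N)=0$; that is, $M$ is $F$-holonomic.
\item For some filtration $\Omega$, the modules $K_N$ and $C_N$ have finite length.
\item For some filtration $\Omega$, we have $N=P/H$ with $P$ graded free of finite rank, where $\inn(H)=\bigoplus_jI_j\varepsilon_j$ is finitely generated and each $I_j\cap R$ contains a power of $\m$.
\item Some filtration $\Omega$ is great with $g_{p,n}\HS_N$ a polynomial.
\end{enumerate}
When these conditions hold, every good filtration has the properties listed in (ii)--(v).
\end{cor}

\begin{proof}
By Theorem \ref{main}, condition (ii) implies (i), and (i) implies that every good filtration has the property in (ii). It remains to check that, for a fixed $\Omega$, the properties in (ii)--(v) are equivalent. For (ii), (iii) and (v), this follows from Theorems \ref{criterion} and \ref{hilbert}.

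Each of (ii) and (iv) makes $N$ finitely generated. Take any presentation $N=P/H$ with $P$ graded free of finite rank, and put $N'=P/\inn(H)$. By Theorem \ref{initial} and (F2), $N$ is finitely presented if and only if $\inn(H)$ is finitely generated. In that case $\HS_N=\HS_{N'}$ gives $\delta(N)=\dim C_{N'}$. Since the $I_j$ are spanned by monomials, $C_{N'}\cong\bigoplus_jR/(I_j\cap R)$. This has dimension $0$ exactly when each $I_j\cap R$ contains a power of $\m$.
\end{proof}

\begin{theorem}\label{abelian}
The kernel, image and cokernel of an $\FF$-linear map between $F$-holonomic modules are $F$-holonomic. If $0\to M'\to M\to M''\to0$ is exact and $M'$ and $M''$ are $F$-holonomic, then so is $M$, and $e(M)=e(M')+e(M'')$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, a module is $F$-holonomic exactly when it is finitely generated and its structure morphism has finite-dimensional kernel and cokernel. Any short exact sequence $0\to M'\to M\to M''\to0$ of $\FF$-modules gives an exact sequence
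\[
0\to\Ker\theta_{M'}\to\Ker\theta_M\to\Ker\theta_{M''}\to\Coker\theta_{M'}\to\Coker\theta_M\to\Coker\theta_{M''}\to0.
\]
So if two of the three modules are $F$-holonomic and the third is finitely generated, then the third is $F$-holonomic. In that case $e(M)=e(M')+e(M'')$, by the formula in Theorem \ref{main}. This settles extensions.

Let $\varphi\colon M_1\to M_2$ be a map of $F$-holonomic modules, with image $I$. Then $I$ is finitely generated, $\Ker\theta_I$ embeds in $\Ker\theta_{M_2}$, and $\Coker\theta_I$ is a quotient of $\Coker\theta_{M_1}$. So $I$ is $F$-holonomic, and hence so is the finitely generated module $M_2/I$.

It remains to see that $\Ker\varphi$ is finitely generated. A good filtration on $M_1$ induces filtrations on $\Ker\varphi$ and $I$, and an exact sequence
\[
0\to\gr(\Ker\varphi)\to\gr(M_1)\to\gr(I)\to0.
\]
The filtration on $I$ is good, so it is great by Theorem \ref{main}(i). Then $\gr(\Ker\varphi)$ is finitely generated by (F2), and $\Ker\varphi$ is finitely generated by (F1).
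\end{proof}

\begin{ex}
A module $M$ is \emph{unit} if $\theta_M$ is bijective. By Theorem \ref{main}, every finitely generated unit module is $F$-holonomic of multiplicity $0$. This applies to the localizations $R_h$ for $h\in R$ and to the local cohomology modules $H^i_I(R)$, which are finitely generated unit modules by Lyubeznik's work \cite{Lyu}. It explains the value $0$ found in the three examples that close \cite{Lew}.
\end{ex}

\begin{ex}
Let $F$ act as zero on $M=R/\m$. Then $\theta_M$ is the zero map from $R/\m^{[p]}$ to $R/\m$. So $M$ is $F$-holonomic with $e(M)=1-p^n<0$.
\end{ex}

\begin{ex}
The word ``good'' is needed in the last sentence of Corollary \ref{list}. Let $M=R=k[x]$ with its usual Frobenius action, and let $\Omega_i=R_{\leq p^{2i}}$. This is a filtration on an $F$-holonomic module. For $N=\gr_\Omega(M)$ and $i\geq1$, Lemma \ref{pullback} gives
\[
\dim_kC_N\geq\dim_k\Omega_i-\dim_k\Omega^*_i\geq(p^{2i}+1)-p(p^{2i-2}+1).
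\]
The right side is unbounded, so $C_N$ has infinite length.
\end{ex}

\end{document}
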